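\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\OPT}{\mathcal{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tO}{\widetilde O}

\title{A Sharp Stability Threshold for Distributed Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how stable a $k$-median or $k$-means instance must be for its optimal clustering to be recovered with little communication. An instance is $\gamma$-perturbation resilient if changing the distances by factors of at most $\gamma$ leaves the optimal clustering unchanged. Suppose that $n$ points, of which $z$ are outliers, are spread over $s$ machines.

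For every fixed $\gamma>2$, we give a four-round, polynomial-time protocol that recovers the optimal clusters and outliers \emph{exactly} with $\tO(sk+z)$ communication. It works in any metric and makes no assumption on the cluster sizes. Its communication is optimal up to logarithmic factors and the length of a point. For every fixed $\gamma<2$, we show that $\Omega(n)$ bits are necessary, even with three clusters, no outliers, and permission to mislabel a fifth of the points.

Without outliers, the same threshold separates one-pass streaming in $\operatorname{poly}(k,\log n)$ space from linear space, and near-linear time from quadratic time in the distance oracle model. In high-dimensional Euclidean space, all three thresholds equal $\sqrt2$.
\end{abstract}

\section{Introduction}

A clustering objective is usually a means to an end. We minimize the $k$-median or $k$-means cost because we expect the minimizer to reveal the true groups in the data. An approximation guarantee on the cost does not ensure this, since two solutions of nearly equal cost can group the points very differently. Stability assumptions describe inputs on which the groups themselves can be recovered. The two most widely studied are approximation stability \cite{BBG} and perturbation resilience \cite{BL,ABS}.

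Awasthi, Bakshi, Balcan, White and Woodruff \cite{ABBWW} studied recovery when the data lies on $s$ machines and includes $z$ outliers. For approximation stable instances with large clusters, they recover most labels with $\tO(sk+z)$ communication. They also show that $\Omega(sk+z)$ communication is needed under a wide range of stability assumptions, including perturbation resilience. They give no matching algorithm for resilient instances.

On a single machine, $2$-resilient instances can be solved exactly in polynomial time \cite{AMM,CG}. These algorithms inspect all pairs of points. The obstacle to working with a summary is that a cluster may consist of a handful of points and contribute almost nothing to the cost. Missing such a cluster frees a center, which may then split a large cluster. We ask for which resilience factors this obstacle can be overcome.

\subsection{Our contributions}

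Centers are chosen among the input points. All results hold for both $k$-median and $k$-means.

\begin{enumerate}
\item In Section \ref{sec:structure}, we show that resilience above $2$ forces the clusters onto a common scale: the cost of merging any cluster into its neighbor is at least a constant times the cost of \emph{every} cluster. In Euclidean space, resilience above $\sqrt2$ suffices.

\item In Section \ref{sec:outliers}, we use this to recover $\gamma$-resilient instances with outliers exactly, for every $\gamma>2$, with $\tO(sk+z)$ communication in four rounds. On one machine the algorithm takes time $\tO(nk)+\operatorname{poly}(k,z,\log n)$.

\item In Section \ref{sec:nooutliers}, we show that above the threshold, and without outliers, every $(1+\kappa/k)$-approximate set of centers induces the optimal clustering, for a constant $\kappa>0$. Thus resilience implies a form of approximation stability. This gives exact one-pass streaming algorithms, and a distributed algorithm for Euclidean instances with $\gamma>\sqrt2$.

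\item In Section \ref{sec:lower}, we prove that both thresholds are sharp. Below them, recovery needs $\Omega(n)$ communication, $\Omega(n/r)$ space in $r$ passes, and $\Omega(n^2)$ distance queries.
\end{enumerate}

The thresholds have a geometric source. A constant fraction of the points in any cluster can replace its center at the price of lengthening distances, on average, by little more than a factor $2$, or $\sqrt2$ in Euclidean space. A stronger perturbation can therefore give a cluster two useful centers. Resilience then requires that no other cluster can cheaply give up its center. Below the threshold, a star with many leaves has just one useful center under every perturbation, and a tiny cluster can hide among its leaves.

Our algorithms use resilience to arbitrary perturbations, as defined in \cite{ABS,ABBWW}. We do not prove them under the weaker assumption of resilience to metric perturbations \cite{AMM}. The lower bounds hold under both definitions. We also leave open the case in which $\gamma$ equals the threshold.

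\subsection{Related Work}

Bilu and Linial \cite{BL} introduced perturbation resilience. Exact clustering algorithms were given for $\gamma\ge3$ by Awasthi, Blum and Sheffet \cite{ABS}, for $\gamma\ge1+\sqrt2$ by Balcan and Liang \cite{BLi}, and for $\gamma\ge2$ by Angelidakis, Makarychev and Makarychev \cite{AMM}. Chekuri and Gupta \cite{CG} extended the last algorithm to outliers. Our coordinator runs the spanning tree dynamic program of \cite{AMM,CG} on a summary. Computational hardness below $2$ is known for resilient $k$-center \cite{BHW}, and for $k$-median under the weaker condition of center proximity \cite{BR}. Our lower bounds are unconditional.

The closest work on fast exact recovery is by Agarwal, Chang, Munagala, Taylor and Welzl \cite{ACMTW}. They obtain near-linear time in fixed-dimensional Euclidean space for $\gamma\ge2+\sqrt3$, and they pose lowering this factor as an open problem. For discrete $k$-median and $k$-means, our results lower it and remove the restriction on the dimension. Reyzin \cite{Rey} proposed a one-pass algorithm for $k$-median under a larger constant resilience factor.

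For worst-case distributed instances, Guha, Li and Zhang \cite{GLZ} approximate the cost with $\tO(sk+z)$ communication. Cohen-Addad, Wang, Woodruff and Zhou \cite{CWWZ} construct Euclidean coresets with near-optimal communication. Guarantees of this kind concern the cost only. We borrow several sampling tools \cite{MP,Coh,LS,FL,Mey} and credit them where they are used.

\section{Preliminaries}

Let $V$ be a set of $n$ labeled points in a metric space with distance $d$. Several points may share a location. Let $p=1$ for $k$-median and $p=2$ for $k$-means, and write $\cost(A,S)=\sum_{x\in A}d(x,S)^p$. A \emph{solution} discards $z$ points, partitions the rest into $k$ clusters, and picks a center in each cluster. A point $x$ in a cluster with center $c$ pays $d(x,c)^p$. We assume $n-z>k$.

\begin{definition}[perturbation resilience]
A \emph{$\gamma$-perturbation} is any function $d':V\times V\to\mathbb R_{\ge0}$ with $d/\gamma\le d'\le d$. It need not be symmetric or satisfy the triangle inequality. Under $d'$, a point $x$ with center $c$ pays $d'(x,c)^p$. The instance is \emph{$\gamma$-resilient} if all optimal solutions under all $\gamma$-perturbations have the same clusters $C_1,\dots,C_k$ and the same outlier set $Z$.
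\end{definition}

We call $C_1,\dots,C_k,Z$ the \emph{parts}, and we call the points outside $Z$ \emph{inliers}. Fix optimal centers $c_i$ under $d$, and set
\[
\phi_i=\cost(C_i,c_i),\qquad \OPT=\sum_i\phi_i,\qquad
g_i=\min_{j\ne i}d(C_i,C_j),\qquad G=d(Z,V\setminus Z).
\]
Empty minima are infinite. For $x\in C_i$, let $\rho(x)=d(x,c_i)$. We write $\Gamma=\gamma^p$. We put $J=2$ for general metrics and $J=\sqrt2$ for Euclidean spaces of arbitrary dimension.

We work in the coordinator model. The points are divided arbitrarily among $s\le n$ machines. In a round, each machine sends a message to the coordinator and receives a reply. A \emph{word} holds a point, a cost, or $O(\log n)$ bits, and anyone holding two points can compute their distance. At the end, each machine must label its own points by their parts, consistently across machines. Throughout, $\gamma$ is fixed, constants may depend on it, and $\tO$ hides powers of $\log n$. High probability means $1-n^{-c}$ for any desired constant $c$. Ties are broken by point labels.

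We need the following standard form of sensitivity sampling \cite{LS,FL}.

\begin{lemma}\label{lem:sample}
Let $A\subseteq V$, assign each $x\in A$ to a point $a(x)$, and let $1\le n_x\le|\{y\in A:a(y)=a(x)\}|$. Let $\beta\ge1$, and let $\mathcal S$ be a family of center sets with
\[
\sum_{x\in A}d(x,a(x))^p\le\Phi\le\beta\cost(A,S)\qquad\text{for all }S\in\mathcal S .
\]
For $\epsilon\in(0,1)$ and a suitable $b=\Theta(\beta\epsilon^{-2}\log(n|\mathcal S|))$, keep each $x$ independently with probability
\[
q_x\ge\min\{1,\ b\,(d(x,a(x))^p/\Phi+1/n_x)\},
\]
reading $0/0$ as $0$, and give it weight $1/q_x$. With high probability, the weighted sample estimates $\cost(A,S)$ within a factor $1\pm\epsilon$ for every $S\in\mathcal S$.
\end{lemma}

\begin{proof}
Summing $d(a(x),S)^p\le2d(y,a(x))^p+2d(y,S)^p$ over the points $y$ assigned to $a(x)$ gives $n_xd(a(x),S)^p\le4\beta\cost(A,S)$. Hence
\[
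d(x,S)^p\le8\beta\,(d(x,a(x))^p/\Phi+1/n_x)\cost(A,S).
\]
Every term of the estimate with $q_x<1$ is therefore at most $8\beta\cost(A,S)/b$. Apply a Chernoff bound and a union bound.
\end{proof}

We round each $q_x$ up to a power of two, so that a weight fits in a word.

\section{The Structure of Resilient Instances}\label{sec:structure}

In this section the instance is $\gamma$-resilient with $\gamma>J$. We begin by extending center proximity \cite{ABS} to points that become centers only after a perturbation. For $x,w\in C_i$, call $(x,w)$ \emph{admissible} if $w$ is an optimal center of $C_i$ once $d(u,w)$ is divided by $\gamma$ for every $u\in C_i\setminus\{x\}$. The pair $(x,c_i)$ is always admissible.

\begin{lemma}\label{lem:sep}
Points in different parts are at positive distance. If $x,w\in C_i$ and $(x,w)$ is admissible, then:
\begin{enumerate}
\item[(i)] $d(x,c_j)>\gamma d(x,w)$ for all $j\ne i$;
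\item[(ii)] $d(x,y)>(\gamma-1)\max\{d(x,w),\rho(y)\}$ for every inlier $y\notin C_i$;
\item[(iii)] $d(y,c)>\gamma d(x,w)$ for all $y\in Z$ and $c\in\{w\}\cup\{c_j:j\ne i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging two co-located points of different parts preserves the cost. It changes the clustering unless both are singleton clusters. In that case we can merge them and split a point off another cluster at no extra cost. Both cases contradict uniqueness.

Apply the perturbation that defines admissibility. In addition, divide by $\gamma$ the distance from one point to one center in a different part. The optimal parts with centers $w$ and $c_j$, $j\ne i$, remain optimal, so every change of clustering strictly increases the cost. Moving $x$ to $C_j$ gives (i). Discarding $x$ and assigning the outlier $y$ to $c$ gives (iii). Moving an inlier $y\in C_j$ to $C_i$ gives $d(y,w)>\gamma\rho(y)$. If the point to be moved or discarded is a center, the claimed inequality has right side zero and follows from the first paragraph.

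Finally, for $y\in C_j$ the triangle inequality gives both $d(x,y)>\gamma d(x,w)-\rho(y)$ and $d(x,y)>\gamma\rho(y)-d(x,w)$. Together these imply (ii).
\end{proof}

The next lemma is where the value of $J$ comes from.

\begin{lemma}\label{lem:core}
There are constants $\eta>0$ and $\theta\in(1/\Gamma,1)$ such that at least $\eta|C_i|$ points $w\in C_i$ satisfy
\begin{equation}\label{eq:core}
\cost(C_i,w)\le\theta\,\Gamma\phi_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $m=|C_i|$. In a general metric let $o=c_i$. In Euclidean space let $o$ minimize $\cost(C_i,\cdot)$ over the whole space. Put $\phi=\cost(C_i,o)\le\phi_i$. Let $w$ be any of the $\lceil\eta m\rceil$ points of $C_i$ nearest to $o$, and let $a$ be the largest distance of these points from $o$. Fewer than $\eta m$ points are at distance less than $a$, so $ma^p\le\phi/(1-\eta)$. It suffices to prove $\cost(C_i,w)\le(J^p+O(\eta))\phi$ and take $\eta$ small.

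In a general metric, Minkowski's inequality gives $\cost(C_i,w)^{1/p}\le\phi^{1/p}+m^{1/p}a$, as required. For Euclidean $k$-means, $o$ is the centroid and $\cost(C_i,w)=\phi+m\|w-o\|^2\le(2+O(\eta))\phi$.

For Euclidean $k$-median, put $o=0$. We may assume $a>0$, since otherwise $w=o$. By optimality of $o$, there are vectors $v_x$ of norm at most $1$ with $\sum_{x\in C_i}v_x=0$ and $v_x=x/\|x\|$ for $x\ne0$. If $\|x\|\ge a$, then
\[
\|x-w\|\le\frac{\|x-w\|^2+2\|x\|^2}{2\sqrt2\,\|x\|}\le\sqrt2\,\|x\|-\frac{\langle v_x,w\rangle}{\sqrt2}.
\]
If $\|x\|<a$, then $\|x-w\|\le2a\le3a-\langle v_x,w\rangle/\sqrt2$. The inner products cancel in the sum, leaving $\cost(C_i,w)\le\sqrt2\phi+3\eta ma\le(\sqrt2+O(\eta))\phi$.
\end{proof}

Fix a sufficiently large constant $m_0\ge2/\eta$. If $|C_i|\ge m_0$, the \emph{core} $K_i$ consists of all points of $C_i$ that satisfy \eqref{eq:core}. Otherwise $K_i=\{c_i\}$. In either case, core points satisfy \eqref{eq:core} and $|K_i|\ge|C_i|/m_0$.

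We can now prove the main structural lemma.

\begin{lemma}[Common scale]\label{lem:scale}
Let $k\ge2$. For all $i,j$, we have $\diam(C_j)=O(g_j)$ and $\phi_i=O(|C_j|\,g_j^p)$. In particular, $\OPT=O(k|C_j|\,g_j^p)$ for every $j$.
\end{lemma}

\begin{proof}
Let $x\in C_j$ and $y\in C_\ell$, $\ell\ne j$, be at distance $g_j$. By Lemma \ref{lem:sep}(ii), both $\rho(x)$ and $\rho(y)$ are $O(g_j)$, so $d(c_j,c_\ell)=O(g_j)$. By Lemma \ref{lem:sep}(i), every $u\in C_j\cup C_\ell$ has $\gamma\rho(u)<\rho(u)+d(c_j,c_\ell)$. Thus $\diam(C_j\cup C_\ell)=O(g_j)$. Set $\Lambda=|C_j|\diam(C_j\cup C_\ell)^p$. We show that $\phi_i=O(\Lambda)$. This is immediate for $i=j$, so let $i\ne j$.

Under any perturbation, splitting $C_i$ into two clusters saves less than $\Lambda$ over its best single center. Otherwise we could split $C_i$ and merge $C_j$ into a cluster contained in $C_\ell$, obtaining a different clustering that is no more expensive. Splitting off a single point shows that $\rho(u)^p\le\Lambda$ for all $u\in C_i$. This settles the case $|C_i|<m_0$.

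Otherwise choose $w\in K_i\setminus\{c_i\}$, and write $\alpha_u=d(u,c_i)^p$ and $\beta_u=d(u,w)^p$. Given $X\subseteq C_i$, divide $d(u,w)$ by $\gamma$ for $u\in X$, and divide $d(u,c_i)$ by $\gamma$ for $u\in C_i\setminus X$. Serving $X$ from $w$ and the rest from $c_i$ improves on the single centers $c_i$ and $w$ by, respectively,
\begin{equation}\label{eq:gains}
\sum_{u\in X}(\alpha_u-\beta_u/\Gamma)
\qquad\text{and}\qquad
\sum_{u\in C_i\setminus X}(\beta_u-\alpha_u/\Gamma).
\end{equation}
Assigning the two centers to themselves can only help. Every other single center still costs at least $\phi_i$, so it is no better than $c_i$.

Taken over all of $C_i$, the first sum is at least $(1-\theta)\phi_i$ by \eqref{eq:core}. The second is at least $(1-1/\Gamma)\phi_i\ge(1-\theta)\phi_i$. Every term has absolute value at most $4\Lambda$. The fractional sets $X\in[0,1]^{C_i}$ for which each sum is exactly half of its total form a nonempty polytope. A vertex of this polytope has at most two fractional coordinates. Rounding them leaves both sums in \eqref{eq:gains} at least $(1-\theta)\phi_i/2-8\Lambda$. This quantity is less than $\Lambda$, so $\phi_i\le18\Lambda/(1-\theta)$.
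\end{proof}

For $\gamma>2$, every core point has the separation property that \cite{AMM} use for optimal centers.

\begin{lemma}\label{lem:anchor}
Let $\gamma>2$, $w\in K_i$ and $x\in C_i$. Then $d(x,w)<G$, and $d(x,w)<d(x,y)$ for every $y\notin C_i$.
\end{lemma}

\begin{proof}
We first show that either $(x,w)$ is admissible or $d(x,w)\le(\gamma-1)\rho(x)$. The pair is admissible if $|C_i|<m_0$. It is also admissible if $d(x,w)^p\le(1-\theta)\phi_i$, because then the perturbed cost of $w$ is at most $\theta\phi_i+(1-\theta)\phi_i$. In the remaining case, Minkowski's inequality and \eqref{eq:core} give $|C_i|^{1/p}\rho(w)\le(\gamma+1)\phi_i^{1/p}$. For large enough $m_0$ it follows that
\[
\rho(w)\le\frac{\gamma+1}{((1-\theta)m_0)^{1/p}}\,d(x,w)\le\frac{\gamma-2}{\gamma-1}\,d(x,w),
\]
and so $\rho(x)\ge d(x,w)/(\gamma-1)$.

For an inlier $y\notin C_i$, the claim now follows from Lemma \ref{lem:sep}(ii), applied to $(x,w)$ or to $(x,c_i)$.

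It remains to show $d(x,w)<G$, which also covers $y\in Z$. We may assume that $x$ maximizes $a=d(x,w)$ over $C_i$. Let $r$ be the largest value of $\rho$ among all inliers. By Lemma \ref{lem:sep}(iii), every outlier is farther than $\gamma r$ from every $c_j$, so $G>(\gamma-1)r$. We are done unless $a>(\gamma-1)r$. In that case $(x,w)$ is admissible. Every inlier is within $a$ of $\{w\}\cup\{c_j:j\ne i\}$, and every outlier is farther than $\gamma a$ from this set. Hence $G>(\gamma-1)a>a$.
\end{proof}

Finally, resilience absorbs both estimation errors and a restriction of the centers. A similar use of slack, for changing the metric, appears in \cite{ACMTW}.

\begin{lemma}\label{lem:restrict}
Let $W\subseteq V$ meet every core. Multiply each cost $d(x,u)^p$, for $x\in V$ and $u\in W$, by an arbitrary factor in $[\theta,1]$. Then every cheapest solution with centers in $W$ has parts $C_1,\dots,C_k,Z$.
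\end{lemma}

\begin{proof}
Multiply these costs further by $1/(\theta\Gamma)$, and leave the costs to centers outside $W$ unchanged. The result comes from a $\gamma$-perturbation. Under it, a point of $W\cap K_i$ serves $C_i$ at cost at most $\phi_i$, while a center in $C_i\setminus W$ costs at least $\phi_i$. So some optimal solution has all its centers in $W$. Every cheapest solution with centers in $W$ is therefore optimal, and resilience applies.
\end{proof}

\section{Distributed Perturbation Resilience with Outliers}\label{sec:outliers}

\begin{theorem}[Exact Distributed Clustering]\label{thm:main}
Fix $\gamma>2$. On any $\gamma$-resilient $k$-median or $k$-means instance with $z$ outliers, Algorithm 1 recovers $C_1,\dots,C_k,Z$ with high probability. It uses four rounds, polynomial time, and $\tO(sk)+O(z)$ words. On one machine it takes time $\tO(nk)+\operatorname{poly}(k,z,\log n)$.
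\end{theorem}

The first two rounds find $\tO(k)$ points that meet the cores of all clusters, except for clusters containing $O(z)$ points in total. The third round sets aside $O(z)$ points. Each remaining point then lies in the same part as its nearest selected point. The last round summarizes the resulting groups, and the coordinator assembles them into clusters.

We use two sampling procedures. The first is the successive sampling of Mettu and Plaxton \cite{MP}. Given a multiset $P$ of at most $n$ points, \textsc{Cover}$(P)$ draws $\Theta(k\log n)$ uniform points and deletes the $\lceil|P|/2\rceil$ points nearest to the sample. It repeats this until $P$ is empty, and returns the $O(k\log^2n)$ sampled points.

The second is record sampling, in the spirit of Cohen \cite{Coh}. Give each point an independent random priority. A point in an ordered list is a \emph{$b$-record} if fewer than $b$ earlier points have smaller priority. We use three facts.
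\begin{itemize}
\item The $b$ smallest priorities in any prefix belong to records. So the records contain a uniform sample of $b$ points from that prefix, or the whole prefix if it is shorter.
\item Position $t$ holds a record with probability $\min\{1,b/t\}$, independently of other positions. There are thus $O(b\log n)$ records with high probability.
\item A record of a list is a record of every sublist containing it, and a non-record is preceded by $b$ records of smaller priority. The coordinator can therefore compute the records of a list from the records of the machines' sublists.
\end{itemize}

In the algorithm, $B\ge2$ is the constant from Lemma \ref{lem:cover} below, and $T=\lceil2Bz\rceil$.

\begin{framed}
\noindent\textbf{Algorithm 1: Exact clustering with $z$ outliers}
\begin{enumerate}
\item Each machine runs \textsc{Cover}, moves each of its points to the nearest returned point, and sends the returned points with their multiplicities. The coordinator runs \textsc{Cover} on this multiset and broadcasts the result $W_0$. Later rounds use the original points.

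\item Let $L_0$ list $V$ by decreasing distance from $W_0$. For $w\in W_0$, let $L_w$ list the points whose nearest point in $W_0$ is $w$, by increasing distance from $w$. Compute the $\Theta(k\log n)$-records of $L_0$ and the $\Theta(\log n)$-records of each $L_w$. Broadcast the union $W$ of $W_0$ and these records.

\item Determine a set $F$ of at most $4T$ points that contains the $\min\{T,n\}$ points farthest from $W$.

\item Each machine groups its points outside $F$ by their nearest point in $W$. Each point of $F$ forms its own group.
\begin{enumerate}
\item Draw $\Theta(\log n)$ uniform points from each group, and let $Q$ be the set of all points drawn. Split each group into \emph{bags} $A_v\ni v$, one for each of its points $v\in Q$, with all but one bag a singleton.
\item For each bag, send $v$, $|A_v|$, and a sample that estimates $\cost(A_v,u)$ within $1\pm\epsilon$ for all $u\in V$, where $\epsilon=(1-\theta)/(1+\theta)$.
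\item The coordinator builds a minimum spanning tree on $Q$. It chooses $k$ disjoint subtrees and a center in each, such that the bags of the remaining nodes have total size $z$. Among such choices it minimizes the estimated cost. It returns the label of each bag to its machine.
\end{enumerate}
\end{enumerate}
\end{framed}

The next two lemmas require only $\gamma>J$.

\begin{lemma}\label{lem:cover}
Let $N(r)$ be the number of points farther than $r$ from $S^*=\{c_1,\dots,c_k\}$. With high probability, for every $r\ge0$, at most $24N(r)$ points are farther than $8r$ from $W_0$. Consequently there is a constant $B$ such that, for all $j$,
\begin{equation}\label{eq:tail}
|\{x\in V:d(x,W_0)\ge g_j/4\}|\le B(z+k|C_j|).
\end{equation}
\end{lemma}

\begin{proof}
Consider one run of \textsc{Cover}. Let $P_t$ be the multiset at stage $t$, and let $r_t$ be the least radius such that at most $|P_t|/4$ of its points are farther than $r_t$ from $S^*$. Group the other points by their nearest center. With high probability the sample meets every group of size at least $|P_t|/(4k)$. These groups hold at least half of $P_t$, so every deleted point is within $2r_t$ of the sample.

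Given $r$, take the first stage with $r_t>r$, if there is one. All points farther than $2r$ from the output lie in $P_t$, and more than a quarter of $P_t$ is farther than $r$ from $S^*$. Thus the number of points farther than $2r$ from the output is at most four times the number farther than $r$ from $S^*$.

Summing over machines, at most $4N(r)$ points move by more than $2r$. Hence at most $5N(r)$ moved points are farther than $3r$ from $S^*$, and at most $20N(r)$ are farther than $6r$ from $W_0$. This proves the first claim.

For \eqref{eq:tail}, which is trivial when $k=1$, take $r=g_j/40$. Then $N(r)\le z+\OPT/r^p=z+O(k|C_j|)$ by Lemma \ref{lem:scale}.
\end{proof}

Let $H_j=\{x\in V:d(x,C_j)<g_j/2\}$. These sets are disjoint, and $H_j\subseteq C_j\cup Z$. Call $C_j$ \emph{major} if $|C_j|>z/k$ and $|C_j|>|Z\cap H_j|$. The other clusters contain at most $2z$ points in total. If $z=0$, every cluster is major.

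\begin{lemma}\label{lem:hit}
With high probability, $|W|=\tO(k)$ and $W$ meets the core of every major cluster.
\end{lemma}

\begin{proof}
The size bound follows from the bound on the number of records. Let $C_j$ be major.

Suppose first that at least half of $K_j$ is at distance at least $g_j/4$ from $W_0$. The points at such distances form a prefix of $L_0$, of length at most $2Bk|C_j|$ by \eqref{eq:tail}. An $\Omega(1/k)$ fraction of this prefix lies in $K_j$, so with high probability some record does.

Otherwise consider those prefixes $\{x\in L_w:d(x,w)<g_j/4\}$ that meet $K_j$. They are disjoint, they lie in $H_j$, and together they contain at least half of $K_j$. Since $|H_j|<2|C_j|$, one of them has at least a $1/(4m_0)$ fraction of its points in $K_j$. Again some record lies in $K_j$ with high probability.
\end{proof}

\begin{lemma}\label{lem:pure}
Let $\gamma>2$, and assume the conclusions of Lemmas \ref{lem:cover} and \ref{lem:hit}. Then every group formed in round 4 lies within one part.
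\end{lemma}

\begin{proof}
Suppose that $x$ and its nearest point $w\in W$ lie in different parts. We show $x\in F$.

By Lemma \ref{lem:anchor}, a point of a major cluster has its nearest point of $W$ in its own cluster, at distance less than $G$. So $x$ is not in a major cluster. Moreover, at most $3z\le T$ points are at distance at least $G$ from $W$, and all of these lie in $F$.

We may therefore assume $d(x,w)<G$. Then $x$ and $w$ are inliers. Let $x\in C_j$, so that $g_j\le d(x,w)<G$. It follows that $H_j$ contains no outlier. Since $C_j$ is not major, $|C_j|\le z/k$. By \eqref{eq:tail} and $W_0\subseteq W$, at most $2Bz\le T$ points are as far from $W$ as $x$ is. Hence $x\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first explain how to carry out rounds 3 and 4.

If $z=0$, take $F=\emptyset$. Otherwise order $V$ by decreasing distance from $W$. Each machine reports its points of local ranks $1,2,4,\dots$. For a reported point $v$, let $e(v)$ be the sum over machines of the largest rank reported at or before $v$, counting $0$ if there is none. The number of points up to $v$ lies between $e(v)$ and $2e(v)$. The coordinator broadcasts the first $v$ with $e(v)\ge T$, and $F$ consists of the points up to $v$. Each reported point doubles one term of $e$ or raises it from $0$ to $1$, so $|F|\le4T$. If there is no such $v$, then $n<2T$ and we take $F=V$.

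For a bag $A$ and any $u\in V$, the average of $\cost(A,a)$ over $a\in A$ is at most $4\cost(A,u)$. With high probability, the best of $O(\log n)$ random points $a\in A$ therefore satisfies $\cost(A,a)\le8\min_{u\in V}\cost(A,u)$. Apply Lemma \ref{lem:sample} with $a(x)=a$, $n_x=|A|$ and $\Phi=\cost(A,a)$. This gives the required sample, of size $O(\log n)$.

The coordinator's problem is solved as in \cite{AMM,CG}. Label each node either with its center or as an outlier. The subtree condition says that if $v$ has center $u\ne v$, then so does the neighbor of $v$ in the direction of $u$. These constraints involve only tree edges, and the cost is a sum over nodes. So a dynamic program on the rooted tree finds the optimum. Its state consists of a node's label and of the numbers of centers and discarded points below it.

We now prove correctness. By Lemma \ref{lem:pure}, each $C_i$ is a union of groups. One of these has at least a $1/m_0$ fraction of its points in $K_i$. With high probability, $Q$ therefore contains a point $w_i\in K_i$ for \emph{every} $i$.

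We claim that $Q\cap C_i$ is connected in the spanning tree. Take $x\in Q\cap C_i$ with $x\ne w_i$, and let $(x,y)$ be the first edge on the tree path to $w_i$. Minimality of the tree gives $d(x,y)\le d(x,w_i)$, so $y\in C_i$ by Lemma \ref{lem:anchor}. By induction, the whole path lies in $C_i$. Thus every solution with the optimal parts and centers in $Q$ is available to the coordinator.

For each bag $A$ and each $u\in Q$, multiply the costs $d(x,u)^p$, $x\in A$, by the ratio of the estimate of $\cost(A,u)$ to $(1+\epsilon)\cost(A,u)$. Use the factor $1$ if $\cost(A,u)=0$. All factors lie in $[\theta,1]$, and the coordinator minimizes the modified cost over the solutions available to it. By Lemma \ref{lem:restrict}, every cheapest solution with centers in $Q$ has the optimal parts, and hence is available. So the coordinator returns one of them.

Each machine exchanges $\tO(k)$ words, plus $O(1)$ words for each of its points in $F$. The total is $\tO(sk)+O(z)$. With $s=1$, all sampling and nearest-point computations take time $\tO(nk)$, and the tree has $\tO(k+z)$ nodes.
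\end{proof}

\section{Euclidean and Streaming Clustering without Outliers}\label{sec:nooutliers}

In this section $z=0$. We assume $k\ge2$, since $k=1$ is trivial.

\begin{theorem}[Euclidean and Streaming Clustering]\label{thm:euclid}
Fix $\gamma>2$ in general metrics, or $\gamma>\sqrt2$ in Euclidean space. For a $\gamma$-resilient instance, we can find $k$ centers whose nearest-center partition is exactly $C_1,\dots,C_k$:
\begin{enumerate}
\item[(a)] with high probability, in four rounds and $\tO(sk+k^4)$ words, or on one machine in time $\tO(nk)+k^{O(k)}$ with unit-cost distance evaluations;
\item[(b)] with probability at least $0.9$, in one pass over a stream in any fixed order, storing $\tO(k^6)$ words, provided that nonzero distances lie in $[1,\operatorname{poly}(n)]$.
\end{enumerate}
\end{theorem}

When $\gamma\le2$, a point may be closer to a point of another cluster than to its own center, so the groups of Algorithm 1 can be mixed. We instead show that a sufficiently accurate approximation is already exact. The algorithms then find such an approximation by exhaustive search on a sample. Let $\OPT_W$ be the minimum of $\cost(V,S)$ over sets $S\subseteq W$ with $|S|\le k$.

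\begin{theorem}[Resilience Implies Approximation Stability]\label{thm:stable}
Let the instance be $\gamma$-resilient with $\gamma>J$. There is a constant $\kappa\in(0,1)$, depending only on $\gamma$, with the following property. Suppose that $W\subseteq V$ meets every core, as $W=V$ does. If $S\subseteq W$, $|S|\le k$ and $\cost(V,S)\le(1+\kappa/k)\OPT_W$, then every point has a unique nearest center in $S$, and the resulting partition is $C_1,\dots,C_k$.
\end{theorem}

\begin{proof}
Let $\psi_i$ be the least cost of $C_i$ with a center in $W\cap C_i$. By Lemma \ref{lem:restrict}, $\OPT_W=\sum_i\psi_i\le\Gamma\,\OPT$. Put $E=\kappa\,\OPT_W/k$. By Lemma \ref{lem:scale},
\begin{equation}\label{eq:E}
E=O(\kappa|C_j|\,g_j^p)\qquad\text{for every }j.
\end{equation}
Constants in this proof do not depend on $\kappa$.

Assign each point to a nearest center in $S$. Let $X$ be the total paid by points whose center lies outside their optimal cluster. Multiply all costs between different optimal clusters by $\theta$. By Lemma \ref{lem:restrict}, the optimum over centers in $W$ is still $\OPT_W$, and using fewer than $k$ centers cannot help. Hence $\cost(V,S)-(1-\theta)X\ge\OPT_W$, which gives $X=O(E)$.

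If $S$ missed $C_j$, we would have $X\ge|C_j|g_j^p$. For small $\kappa$ this contradicts \eqref{eq:E}. So $S=\{u_1,\dots,u_k\}$ with $u_i\in C_i$. Since $\diam(C_i)=O(g_i)$, reassigning all of $C_i$ to $u_i$, for every $i$, increases the cost by $O(X)$. As $\cost(C_i,u_i)\ge\psi_i$ for every $i$, we obtain
\[
\cost(C_i,u_i)\le\psi_i+O(E).
\]

If $\sqrt\theta\,\cost(C_i,u_i)\le\psi_i$, set $v_i=u_i$. Otherwise let $v_i\in W\cap C_i$ attain $\psi_i$. In the second case the last display gives $\psi_i\le\cost(C_i,u_i)=O(E)$, and so $|C_i|\,d(u_i,v_i)^p=O(E)$. In both cases \eqref{eq:E} yields $d(u_i,v_i)\le\xi g_i$ with $\xi=O(\kappa^{1/p})$.

Now multiply the costs between different optimal clusters by $\theta$, and the costs from $C_i$ to $v_i$ by $\sqrt\theta$. Each $v_i$ becomes a best center for $C_i$ in $W\cap C_i$. By Lemma \ref{lem:restrict}, moving a point to another cluster cannot lower the cost. Thus for $x\in C_i$ and $j\ne i$ we have $d(x,v_i)\le\theta^{1/(2p)}d(x,v_j)$. Since $d(x,v_j)\ge\max\{g_i,g_j\}>0$, for small $\kappa$ we conclude that
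\[
d(x,u_i)\le(\theta^{1/(2p)}+\xi)\,d(x,v_j)<(1-\xi)\,d(x,v_j)\le d(x,u_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Choose $\epsilon=\Theta(1/k)$ with $(1+\epsilon)/(1-\epsilon)\le1+\kappa/(3k)$.

\emph{(a)} Run the first two rounds of Algorithm 1. By Lemma \ref{lem:hit}, $W$ meets every core. Integrating the first bound of Lemma \ref{lem:cover} gives $\cost(V,W)=O(\OPT)$. In round 3, compute and broadcast $\Phi=\cost(V,W)$ and the number of points nearest to each $w\in W$.

In round 4, apply Lemma \ref{lem:sample}, where $a(x)$ is the nearest point of $W$, $n_x$ is the number of points assigned to it, and $\mathcal S$ consists of the $k$-subsets of $W$. We have $b=\tO(k^3)$, so the sample has $O(b|W|)=\tO(k^4)$ points with high probability. The coordinator broadcasts the set in $\mathcal S$ of least estimated cost, and Theorem \ref{thm:stable} applies. The search takes time $(k\log n)^{O(k)}$. This is $k^{O(k)}$ if $k^2\ge\log n$, and $n^{o(1)}$ otherwise.

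\emph{(b)} We store points at the first $k+1$ distinct locations. If there are at most $k$ locations, they are the clusters. Otherwise $1\le\OPT\le\operatorname{poly}(n)$, and we make $O(\log n)$ parallel runs, one for each power of two $U\ge1$ that could lie in $[\OPT,2\OPT]$.

Each run uses Meyerson's rule \cite{Mey}. Let $f=\kappa'U/(k^3\log n)$ for a small constant $\kappa'$, and let $R$ be a large constant. An arriving point $x$ joins the initially empty set $W$ with probability $\min\{1,d(x,W)^p/f\}$. It is then assigned to its nearest point $a(x)\in W$. Let $n_x$ count the points assigned to $a(x)$ so far. With independent coins, sample $x$ as in Lemma \ref{lem:sample}, taking $\Phi=RU$, $\beta=2R$, and $\mathcal S$ to be the nonempty sets of at most $k$ points of $V$.

Abort the run if $|W|>Rk^3\log n$ or if the total assignment cost exceeds $RU$. Until then $\sum_x1/n_x=O(|W|\log n)$, so with high probability the run stores $\tO(k^6)$ words. At the end, take the surviving run with the least $U$. Output the set of at most $k$ points of $W$ with the least estimated cost.

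We first show that a run with $U\in[\OPT,2\OPT]$ is likely to survive. Divide each cluster into $O(\log n)$ rings according to the value of $\rho(x)^p+\OPT/n$, up to a factor of two. Once a point of a ring has joined $W$, every later point $x$ of that ring has $d(x,W)^p=O(\rho(x)^p+\OPT/n)$. Hence
\[
\mathbb E|W|=O(k\log n+\OPT/f)=O(k^3\log n).
\]
The expected assignment cost of a point is at most $f$ times its probability of joining. So the expected total is at most $f\,\mathbb E|W|=O(U)$. For large $R$, Markov's inequality shows that the run survives with probability at least $0.95$.

It remains to show that a run with $U\le2\OPT$ is very unlikely to survive and give a wrong answer. The probability that no point of $K_i$ joins $W$, while their joining probabilities sum to more than $c\ln n$, is at most $n^{-c}$. So with high probability each $K_i$ contains a point $x_i$ with $d(x_i,W)^p=O(f\log n/|C_i|)$.

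Let $W^+=W\cup\{x_1,\dots,x_k\}$. By Lemma \ref{lem:restrict}, the best solution with centers in $W^+$ has clusters $C_1,\dots,C_k$. Move each center $x_i$ that it uses to the nearest point of $W$. Minkowski's inequality gives
\[
\OPT_W^{1/p}\le\OPT_{W^+}^{1/p}+O\big((kf\log n)^{1/p}\big).
\]
Since $kf\log n\le2\kappa'\OPT_{W^+}/k^2$, a small enough $\kappa'$ gives $\OPT_W\le(1+\kappa/(3k))\OPT_{W^+}$. If the run survives, the hypotheses of Lemma \ref{lem:sample} hold. Its output then costs at most $(1+\kappa/(3k))^2\OPT_{W^+}\le(1+\kappa/k)\OPT_{W^+}$, with high probability. Apply Theorem \ref{thm:stable} to $W^+$.
\end{proof}

\section{Communication Complexity Lower Bounds}\label{sec:lower}

We now show that the thresholds $2$ and $\sqrt2$ cannot be lowered. A clustering is \emph{$\delta$-close} to optimal if, after renaming its clusters, it mislabels at most $\delta n$ points. We reduce from promise set disjointness.

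\begin{theorem}[Bar-Yossef, Jayram, Kumar and Sivakumar \cite{BJKS}]\label{thm:disj}
Let $t\ge2$ players hold sets $X_1,\dots,X_t\subseteq[N]$. They are promised that the sets are pairwise disjoint, or that one element lies in all of them and they are otherwise pairwise disjoint. Distinguishing the two cases with probability $2/3$ requires $\Omega(N/t^2)$ bits, even if all players see every message.
\end{theorem}

\begin{theorem}[Below the Threshold]\label{thm:lower}
Fix $1\le\gamma<J$ and $0\le\delta<1/4$. On $\gamma$-resilient instances with $k=3$ and $z=0$, finding a clustering that is $\delta$-close to optimal with probability $2/3$ requires $\Omega(n)$ bits of communication, already with $J^{2p}\le16$ machines. The hard instances lie in a tree metric when $J=2$, and in $\mathbb R^{O(\log n)}$ when $J=\sqrt2$.

For the same $\gamma$, $k$ and $z$, finding centers that induce the optimal clustering requires $\Omega(n/r)$ bits of space in $r$ streaming passes, and $\Omega(n^2)$ queries to a distance oracle.
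\end{theorem}

The instance consists of a star and a distant pair of heavy locations. The two compete for the third center. The star wins exactly when several points share a leaf.

\begin{proof}
Let $\mu=J^p>\Gamma$ and $t=\mu^2$, which is an integer. Take a hub $o$ and leaves $e_{u,i}$, for $u\in[N]$ and $0\le i\le t$. Each leaf is at distance $1$ from the hub and at distance $J$ from the other leaves. This is a star when $J=2$, and an orthonormal system with $o=0$ when $J=\sqrt2$.

Let $M=\lceil(tN+1)/(1-4\delta)\rceil$ and $n=tN+1+2M=\Theta(N)$. Add locations $a$ and $b$ with $d(a,b)^p=\mu/M$, both at distance $\Theta(n^2)$ from the star. For each $u\in[N]$, player $i$ places a point at $e_{u,0}$ if $u\in X_i$, and at $e_{u,i}$ otherwise. Player 1 also places one point at $o$ and $M$ points at each of $a$ and $b$.

We verify resilience for large $N$. Fix a $\gamma$-perturbation. Let $A\le tN$ be the perturbed cost of serving all leaf points from $o$. The clustering into the star, the points at $a$, and the points at $b$ costs $A$. So no optimal cluster mixes the star with the pair, and the star has one or two centers. If the hub is not one of them, at least $tN-2t$ leaf points pay at least $\mu/\Gamma>1$ each. This exceeds $tN$ for large $N$. Hence the hub is a center, and two possibilities remain.
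\begin{itemize}
\item The pair has two centers. The cost is at least $A$, with equality only for the clustering just described.
\item The pair has one center, and the third center is at a leaf holding $m\in\{1,t\}$ points. Those $m$ points strictly prefer it. All other leaf points strictly prefer the hub, since $\mu/\Gamma>1$. Relative to $A$, the star saves between $m/\Gamma$ and $m$, and the pair costs between $\mu/\Gamma$ and $\mu$.
\end{itemize}
For $m=1$ the second option is strictly worse, because $1<\mu/\Gamma$. For $m=t$ it is strictly better, because $t/\Gamma>\mu$. A leaf with $t$ points exists exactly when the sets intersect, and it is then unique. Thus the instance is $\gamma$-resilient in both cases. The points at $a$ and $b$ share a cluster exactly when the sets intersect.

In a $\delta$-close clustering, consider the most frequent label among these $2M$ points. It occurs at most $M+\delta n$ times in the disjoint case, and at least $2M-\delta n$ times otherwise. Our choice of $M$ gives $2\delta n<M$. So player 1 can decide disjointness from its labels, and Theorem \ref{thm:disj} gives the bound $\Omega(n)$.

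In the Euclidean case, choose $\gamma<\gamma'<\sqrt2$. The instance is $\gamma'$-resilient for large $N$. The Johnson--Lindenstrauss lemma embeds the fixed set of $O(N)$ locations into $\mathbb R^{O(\log n)}$ with distortion at most $\gamma'/\gamma$. Up to scaling, a $\gamma$-perturbation of the image is a $\gamma'$-perturbation of the original. The image is therefore $\gamma$-resilient, with the same optimal clustering.

The players can simulate a streaming algorithm by passing its memory $O(tr)$ times. The number of output centers in the pair decides disjointness, which gives the space bound.

For queries, use the instances before dimension reduction. Compare the instance whose leaf points are all distinct with one in which a uniformly random set of $t$ leaf points is placed at a single leaf. They differ in only $\binom t2$ distances. An algorithm making $q$ queries on the first instance reads one of these with probability $O(q/n^2)$. Distinguishing the two thus requires $q=\Omega(n^2)$.
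\end{proof}

Above the threshold, neither term of Theorem \ref{thm:main} can be removed. This is the $\Omega(sk+z)$ bound of \cite{ABBWW}. We include a short proof for our definition, which also requires the outlier set to be unique.

\begin{theorem}\label{thm:skz}
For every fixed $\gamma\ge1$, exact recovery of $\gamma$-resilient instances requires $\Omega(sk)$ bits for $s\ge2$ and large $k$, even when $z=0$. It requires $\Omega(z)$ bits even when $s=2$ and $k=1$.
\end{theorem}

\begin{proof}
We may assume $k=3m$, adding at most two distant singleton clusters otherwise. Take $2m$ pairs of locations, with distance $1$ within a pair and very large distances between pairs. Every machine places one point at every location. Machine 1 chooses $m$ \emph{heavy} pairs at random and adds $\lceil\Gamma s\rceil$ points at both locations of each.

Under any perturbation, every pair needs a center. With one center, a heavy pair costs more than $s$ and any other pair costs at most $s$. With two centers, any pair can be served at no cost. So the unique optimum splits exactly the heavy pairs. Each other machine has a fixed input, and its labels identify one of $\binom{2m}m$ equally likely choices. By Fano's inequality, each must receive $\Omega(k)$ bits in expectation.

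For the second bound, let two players place their $2N$ leaf points as in Theorem \ref{thm:lower}, with no other points. Set $k=1$ and $z=2N-2$. If the sets intersect, the only clustering of cost zero consists of the two co-located points, so the instance is resilient for every $\gamma$. Player 1's labels then reveal the common element. On an arbitrary input, the players stop the protocol at its communication bound and check the proposed element with $O(\log N)$ further bits. This solves disjointness, and Theorem \ref{thm:disj} gives $\Omega(z)$.
\end{proof}

\end{document}
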